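\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,array,longtable}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title[Sharp criteria for infinite class field towers]{Sharp criteria for infinite $p$-class field towers of imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
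Let $p$ be an odd prime. We show that an imaginary quadratic field has an infinite $p$-class field tower as soon as one of its unramified cyclic $p$-extensions has class group of $p$-rank at least $8$ (at least $9$ in degree $11$). For large $p$ this bound is optimal among Schur $\sigma$-groups. For large $p$ we also settle the last open case of the Koch--Venkov list: finite Schur $\sigma$-groups of Zassenhaus type $(3,7)$ exist, and the probability that a group of this type is infinite has exact order $1/p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives two criteria for the $p$-class field tower of an imaginary quadratic field to be infinite. Both apply when the $3$-fold Massey products do not all vanish. We then construct finite groups which show how far criteria of these kinds can go.

\subsection{Class field towers}
Fix an odd prime $p$ and an imaginary quadratic field $K$. Let $G_K$ be the Galois group of the maximal unramified pro-$p$-extension of $K$, and let $d$ be the $p$-rank of $\Cl(K)$. The group $G_K$ is finite cyclic for $d\le 1$, and Koch and Venkov \cite{KV} proved that it is infinite for $d\ge3$.

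For $d=2$ it is a \emph{Schur $\sigma$-group} with two generators and two relations (see Section~\ref{sec:schur}). The depths of the two relations in the Zassenhaus filtration, taken as large as possible, form its \emph{Zassenhaus type}. By \cite{KV}, the type of a finite such group is
\begin{equation}\label{eq:list}
(3,3),\quad (3,5)\quad\text{or}\quad(3,7).
\end{equation}
McLeman \cite{M1} conjectured that $G_K$ is finite exactly in type $(3,3)$.

\subsection{Massey products and Zassenhaus types}
The relations of depth $3$ are detected by $3$-fold Massey products. Ahlqvist and Carlson \cite{AC} computed these products and found the first fields with $d=2$ and an infinite tower. They proved that the tower is infinite whenever \emph{two} of the unramified cyclic extensions of degree $p$ have class group of $p$-rank at least $4$. They also refuted McLeman's conjecture, by finding finite towers not of type $(3,3)$. In the other direction, Luo \cite{Luo}, building on work of Pink \cite{Pink}, proved that towers of type $(3,3)$ are finite for $p>3$.

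The undecided fields for $p>3$ therefore have exactly one relation of depth $3$. For them only one extension of degree $p$ has rank at least $4$, so the criterion of \cite{AC} does not apply. The Golod--Shafarevich inequality for a single unramified $p$-extension $L$ requires rank at least $2+2\sqrt{[L:K]}$.

Skopin found finite groups of type $(3,5)$, and Koch and Venkov found infinite ones using a variant of the Golod--Shafarevich inequality; see \cite[\S4]{M2}. No finite $p$-group of type $(3,7)$ was known to McLeman, who showed that for $p>7$ one would have order at least $p^{23}$ \cite{M2}. Ahlqvist and Pink \cite[\S1]{AP} record the existence of a finite Schur $\sigma$-group of this type as open.

\subsection{Overview of main results}
\subsubsection*{Class groups of unramified extensions}
Our first result needs only one extension, and the bound does not grow with $p$ or with the degree.

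\begin{introthm}{\ref{thm:eight}}
Let $L/K$ be an unramified cyclic $p$-extension. Suppose that $\Cl(L)$ has $p$-rank at least $8$, and at least $9$ if $[L:K]=11$. Then the $p$-class field tower of $K$ is infinite.
\end{introthm}

The Schur $\sigma$-structure of $G_K$ cannot give a better constant.

\begin{introthm}{\ref{thm:seven}}
For every sufficiently large $p$ there is a finite Schur $\sigma$-group on two generators having a subgroup of index $p$ whose minimal number of generators is $7$.
\end{introthm}

\subsubsection*{The Zassenhaus type $(3,7)$}
For $p\ge 11$, Theorem~\ref{thm:coefficient} shows that a tower of type $(3,7)$ is infinite if one coefficient of its relation of depth $7$ vanishes. One might hope to remove $(3,7)$ from \eqref{eq:list} altogether. This is impossible.

\begin{introthm}{\ref{thm:37}}
There is a constant $C$ such that the following holds for all sufficiently large $p$. The group defined by random odd relations of depths at least $3$ and at least $7$ is infinite with probability between $1/p$ and $C/p$. In particular, there are finite Schur $\sigma$-groups of Zassenhaus type $(3,7)$.
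\end{introthm}

So the list \eqref{eq:list} is sharp, and our criterion detects a proportion of the infinite groups of type $(3,7)$ that is bounded below independently of $p$. The same construction bounds the frequency of infinite groups of all types.

\begin{introthm}{\ref{thm:all}}
There is a constant $C'$ such that, for all sufficiently large $p$, the group defined by two random odd relations of depth at least $3$ is infinite with probability between $p^{-4}$ and $C'p^{-3}$.
\end{introthm}

Theorems \ref{thm:eight} and \ref{thm:coefficient} apply unconditionally to number fields. The other three concern abstract Schur $\sigma$-groups. The heuristics of Boston, Bush and Hajir \cite{BBH} predict that each of our finite groups equals $G_K$ for a positive proportion of fields $K$, but we do not prove that any of them occurs. We give no new numerical examples, we do not show that infinitely many fields with $d=2$ have an infinite tower, and we do not make ``sufficiently large'' explicit.

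\subsection*{Roadmap}
Section~\ref{sec:schur} collects the group theory. Section~\ref{sec:lie}, the main part of the paper, bounds the dimensions of two Lie algebras with two generators and two relations. It rests on a finite elimination over $\FF_{23}$, recorded degree by degree in Appendix~\ref{app}. The theorems are proved in Section~\ref{sec:towers}. The two criteria for infinitude use only Subsection~\ref{ss:weights}.

\section{Schur $\sigma$-groups}\label{sec:schur}

Let $F$ be the free pro-$p$-group on $x,y$, and let $F=F_1\supseteq F_2\supseteq\cdots$ be its Zassenhaus filtration. Let $\sigma$ be the automorphism inverting $x$ and $y$. An element $r$ is \emph{odd} if $\sigma(r)=r^{-1}$. We write $F^-$ for the set of odd elements and put $F_n^-=F_n\cap F^-$. For $r_1,r_2\in F^-$, let $G(r_1,r_2)$ be the quotient of $F$ by the closed normal subgroup they generate.

A Schur $\sigma$-group on two generators is a group $G(r_1,r_2)$ with $r_1,r_2\in F_2^-$ and finite abelianization. By \cite{KV}, $G_K$ has this form when $d=2$. We write $d(H)$ for the minimal number of generators of a pro-$p$-group $H$, and $\Phi(H)$ for its Frattini subgroup.

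The group $F$ acts on $F^-$ by $g*r=gr\sigma(g)^{-1}$. The action is transitive, since $r=r^{1/2}*1$. So $F^-$ has a unique invariant probability measure, and for every finite $\sigma$-equivariant quotient $Q$ of $F$ its image is the uniform measure on $Q^-$. Random relations are chosen independently for this measure, or for its normalized restriction to $F_n^-$.

Every basis of $F/F_2$ lifts to a pair of odd generators, so we may change $x,y$ accordingly. For $c\in\ZZ_p$ we may also replace $r_2$ by $r_1^{c/2}r_2r_1^{c/2}$ without changing the group. Both operations preserve the measure.

We put $x_0=x$ and $x_{k+1}=[y,x_k]$, both in groups, where $[g,h]=ghg^{-1}h^{-1}$, and in Lie algebras.

\subsection{Weights}\label{ss:weights}
Embed $F$ in $\FF_p\langle\langle\xi,\eta\rangle\rangle$ by $x\mapsto1+\xi$ and $y\mapsto1+\eta$. Give $\xi$ and $\eta$ positive integer weights $a$ and $b$. Let $w(g)$ be the least weight of a monomial occurring in $g-1$. Then $w([g,h])\ge w(g)+w(h)$ and $w(g^p)\ge pw(g)$. We use the weighted Golod--Shafarevich theorem.

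\begin{theorem}[{see \cite{Ershov}}]\label{thm:GS}
If $1-t^a-t^b+t^{w(r_1)}+t^{w(r_2)}<0$ for some $t\in(0,1)$, then $G(r_1,r_2)$ is infinite.
\end{theorem}

The next lemma is the parity argument of Koch and Venkov, with weights.

\begin{lemma}\label{lem:parity}
If $a$ and $b$ are odd and $1\ne r\in F^-$, then $w(r)$ is odd.
\end{lemma}

\begin{proof}
Up to terms of higher weight, $\sigma$ sends $\xi,\eta$ to $-\xi,-\eta$. Hence it multiplies the lowest component of $r-1$ by $(-1)^{w(r)}$. Inversion multiplies that component by $-1$.
\end{proof}

\subsection{Analytic groups are almost surely finite}
The following lemma extends an argument of Pink \cite{Pink} for type $(3,3)$. The count of surjections comes from \cite{BBH}.

\begin{lemma}\label{lem:null}
The pairs $(r_1,r_2)\in F^-\times F^-$ for which $G(r_1,r_2)$ is an infinite $p$-adic analytic group lie in a set of measure zero.
\end{lemma}

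\begin{proof}
All quotients in this proof are $\sigma$-equivariant. A finite group $Q$ admits at most $|Q^-|^2$ surjections from $F$, and each kills $r_1$ and $r_2$ with probability $|Q^-|^{-2}$. The group $\Aut_\sigma(Q)$ permutes these surjections freely. So $Q$ is a quotient of $G=G(r_1,r_2)$ with probability at most $1/|\Aut_\sigma(Q)|$.

Apply this to the Zassenhaus quotients of a finitely generated pro-$p$-group $H$. If $\Aut_\sigma(H)$ is infinite, it follows that $H$ is a quotient of $G$ with probability zero. It is therefore enough to find countably many such $H$ so that every infinite analytic $G$ maps onto one of them. Put $\Gamma=G\rtimes\langle\sigma\rangle$.

Suppose first that the Lie algebra of $G$ is not solvable, and let $\fs\neq 0$ be its quotient by the radical. The image of $\Gamma$ in $\Aut(\fs)$ is compact and open. There are countably many semisimple Lie algebras over $\QQ_p$, and each $\Aut(\fs)$ has countably many compact open subgroups. Let $H$ be the image of $G$. It has trivial centre. The fixed space of $\sigma$ on $\fs$ is nonzero, since otherwise $\fs$ would be abelian. So $\sigma$ fixes infinitely many elements of $H$, and conjugation by them gives infinitely many elements of $\Aut_\sigma(H)$.

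Suppose now that the Lie algebra is solvable. Then $\Gamma$ has a quotient $\bar\Gamma$ which is an extension of a finite group $Q$ by a nonzero $\ZZ_p[Q]$-lattice $A$. There are countably many such $\bar\Gamma$, because $Q$ has finitely many lattices of each rank and $H^2(Q,A)$ is finite. Let $H$ be the image of $G$. For $c\in1+p|Q|\ZZ_p$, multiplication by $c$ on $A$ fixes the extension class, so it extends to an automorphism of $\bar\Gamma$. After composition with an inner automorphism, this fixes the image of $\sigma$. Inner automorphisms act on $A$ through $Q$, so $\Aut_\sigma(H)$ is infinite.

In both cases the image of $\Gamma$ determines $H$ and, up to conjugacy, the image of $\sigma$, by the Sylow theorems. This gives the required countable family.
\end{proof}

\subsection{Passage to Lie algebras}
Let $\ff$ be the free Lie ring over $\ZZ$ on $x,y$, modulo all brackets of length at least $95$. Let $\ff_n^-$ be the span of the brackets of odd length at least $n$. For a field $k$ and a pair $s=(s_1,s_2)$ in $\ff\otimes k$, let $\fg(s)$ be the quotient of $\ff\otimes k$ by the ideal generated by $s_1$ and $s_2$. We call $s$ \emph{small} if $\dim_k\fg(s)\le93$.

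For $p>95$, the group $F/F_{95}$ is free of exponent $p$ and class $94$. The Lazard correspondence \cite[Chapter 10]{Khukhro} gives a bijection
\[
\log\colon F/F_{95}\longrightarrow\ff\otimes\FF_p
\]
which takes normal subgroups to ideals. It takes the measure on $F_n^-$ to the uniform measure on $\ff_n^-\otimes\FF_p$.

\begin{lemma}\label{lem:finite}
Let $p>95$. For almost all odd pairs $(r_1,r_2)$ such that $(\log r_1,\log r_2)$ is small, the group $G(r_1,r_2)$ is finite.
\end{lemma}

\begin{proof}
The Zassenhaus filtration of $G=G(r_1,r_2)$ satisfies $|G/G_{95}|\le p^{93}$. Hence $G_n=G_{n+1}$ for some $n$. By Lazard's criterion \cite[Theorem 11.4]{DDMS}, a finitely generated pro-$p$-group with this property has finite rank, and so is $p$-adic analytic. Now apply Lemma~\ref{lem:null}.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $V$ be a $\ZZ$-submodule of $\ff\times\ff$. Suppose that, for some field $k$, some element of $V\otimes k$ gives a small pair. Then there is a constant $C$ such that, for all sufficiently large $p$, the proportion of elements of $V\otimes\FF_p$ that do not give a small pair is at most $C/p$.
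\end{lemma}

\begin{proof}
The ideal generated by $s$ is spanned by finitely many vectors whose coordinates are integral linear forms in $s$. So $s$ is small if and only if some minor of a fixed size of the resulting matrix is nonzero. By hypothesis, one such minor is a nonzero polynomial on $V$ with integer coefficients. It remains nonzero modulo all but finitely many $p$. If $C$ is its degree, it then vanishes on a proportion at most $C/p$ of $V\otimes\FF_p$.
\end{proof}

\section{Two Lie algebras with two relations}\label{sec:lie}

In this section the ground field is $\FF_{23}$ unless stated otherwise. We grade the free Lie algebra on $x,y$ by giving $x$ weight $3$ and $y$ weight $1$, so that $x_k$ has weight $k+3$. Put
\[
X=\ad x,\qquad Y=\ad y,\qquad A_k=\ad x_k=\sum_{j=0}^k(-1)^j\binom kjY^{k-j}XY^j.
\]
Let
\[
s_1=[x_0,x_1]-x_4,\qquad f=[x_2,x_3],\qquad f'=[x_0,[x_0,x_4]].
\]
The elements $x_6$, $f$ and $f'$ all have length $7$. Their weights are $9$, $11$ and $13$.

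We shall show that $(s_1,\,x_6-f-\tau f')$ is small for an indeterminate $\tau$. The idea is that $s_1$ and $x_6$ satisfy a syzygy. Perturbing $x_6$ by $f$ turns that syzygy into a third relation. The third relation has a syzygy of its own, and perturbing by $f'$ turns it into a fourth relation. These four relations leave a finite-dimensional algebra.

\subsection{Two syzygies}
Leibniz's rule gives
\begin{equation}\label{eq:leibniz}
Y^m[x_0,x_1]=\sum_{0\le i\le m/2}\left(\binom mi-\binom m{i-1}\right)[x_i,x_{m+1-i}].
\end{equation}
For $m=9$ this yields the identity
\begin{equation}\label{eq:theta}
Y^9s_1=\Theta x_6,\qquad \Theta=A_0Y^4+8A_1Y^3+27A_2Y^2+48A_3Y+42A_4-Y^7.
\end{equation}
The operator $\Theta$ has weight $7$.

\begin{lemma}\label{lem:syzygy}
The element $Y^2\Theta f$ lies in the ideal generated by $s_1$ and $x_6$.
\end{lemma}

\begin{proof}
Work modulo this ideal. The cases $m=6,7,8$ of \eqref{eq:leibniz} give
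\[
5[x_3,x_4]+9[x_2,x_5]=0,\qquad[x_3,x_5]=0,\qquad[x_4,x_5]=0.
\]
Hence
\[
Yf=[x_2,x_4],\qquad Y^2f=[x_3,x_4]+[x_2,x_5]=-\tfrac45[x_2,x_5],\qquad Y^3f=0.
\]
It follows that $\Theta f=27[x_2,Y^2f]+48[x_3,Yf]+42[x_4,f]$, and so
\[
Y^2\Theta f=165[x_4,Y^2f]+132[x_5,Yf]=132\bigl([x_5,[x_2,x_4]]-[x_4,[x_2,x_5]]\bigr).
\]
The right-hand side vanishes by the Jacobi identity, since $[x_4,x_5]=0$.
\end{proof}

\subsection{The graded algebras}

\begin{proposition}\label{prop:graded}
Over $\FF_{23}$, the graded Lie algebras
\[
\fa=\langle x,y\mid s_1,\ x_6,\ \Theta f,\ Y^2\Theta f'\rangle,\qquad
\fb=\langle x,y\mid[x_0,x_1],\ x_6-[x_1,x_2]\rangle
\]
satisfy $\dim\fa\le93$ and $\dim\fb\le34$.
\end{proposition}

\begin{proof}
We eliminate weight by weight, as in the nilpotent quotient algorithm \cite{HNV}. Only spanning sets are needed, so we never have to prove linear independence. The following operators, of weights $7$ and $9$, vanish on the algebra in question:
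\begin{align*}
\fa:&\qquad P=[A_0,A_1]-A_4,& Q&=A_6,\\
\fb:&\qquad P=[A_0,A_1],& Q&=A_6-[A_1,A_2].
\end{align*}

Suppose that for each $m<n$ we have a list $e^m_1,e^m_2,\dots$ spanning the component of weight $m$. Suppose also that we have formulas for $X$ and $Y$ on these lists whenever the result has weight less than $n$. For $n\ge5$, the component of weight $n$ is spanned by the elements
\[
Y_i=Ye_i^{n-1},\qquad X_i=Xe_i^{n-3}.
\]
Expand $P$ and $Q$ into words in $X$ and $Y$, and evaluate all but the leftmost letter of each word by the known formulas. Then
\begin{equation}\label{eq:system}
Pe_i^{n-7}=0,\qquad Qe_i^{n-9}=0
\end{equation}
become linear equations in the $Y_i$ and $X_i$. We use them to express some of these elements through the others, and the others form the list in weight $n$.

Appendix~\ref{app} records each list and each formula. The rows with $n\le10$ follow directly from the defining relations and \eqref{eq:leibniz} for $m\le3$. For $n\ge11$, the formulas of row $n$ follow from \eqref{eq:system}. For example, in $\fa$ with $n=17$ we find
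\[
Pe_1^{10}=-11Y_1-Y_2+11Y_3+2X_1-X_2,
\]
which is the formula for $X_2$ in that row.

In three weights of $\fa$ we use further equations as well. In the notation of Table 1,
\[
f=-3e_1^{11}+e_2^{11},\qquad f'=2e_2^{13},\qquad e_1^{10}=-[x_1,x_3],\qquad e_2^{11}=[x_0,x_5].
\]
The last two defining relations of $\fa$, and the identity $[e,e]=0$ for $e=e_1^{10}$ and $e=e_2^{11}$, give
\begin{alignat*}{2}
n=18:&\qquad&0&=\Theta f=4(Y_1+Y_2+Y_3),\\
n=20:&&0&=[A_1,A_3]e_1^{10}=4Y_1+Y_2+2Y_3-8Y_4+11X_1+3X_2+X_3,\\
n=22:&&0&=[A_0,A_5]e_2^{11}=6Y_1-5Y_2+2Y_4+11Y_5-5X_1,\\
n=22:&&0&=Y^2\Theta f'=-2(4Y_1+Y_2+9Y_4).
\end{alignat*}

We write out the steps at which the algebras terminate. Consider $\fa$ in weight $32$. The equations $Qe_i^{23}=0$ for $i=4,5,6$ have coefficient vectors
\[
(-3,-3,2,3),\qquad(1,-8,5,-6),\qquad(4,11,-7,4)
\]
with respect to $Y_1,\dots,Y_4$. They give $Y_1=-6Y_3$, $Y_2=11Y_3$ and $Y_4=-11Y_3$. After this substitution, the six equations $Pe_i^{25}=0$ have the matrix
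\[
\begin{pmatrix}
-3&-10&-1&0&0&0\\
8&9&0&-1&0&0\\
-3&-5&8&4&-4&-3\\
-2&2&0&0&-1&0\\
-3&-7&2&5&2&0\\
8&0&0&0&0&-1
\end{pmatrix}
\]
with respect to $Y_3,X_1,\dots,X_5$. It is invertible modulo $23$, so $\fa_{32}=0$.

In weights $33$ and $34$ only the $X_i$ remain. The equations $Pe_i^{26}=0$ for $i=1,2,3,5,6$, and $Pe_i^{27}=0$ for $i=1,3,4,5$, have the matrices
\[
\begin{pmatrix}
11&10&-10&4&8\\
-5&-10&2&-8&10\\
-7&-9&1&3&-2\\
0&0&2&-4&-10\\
8&9&-1&10&4
\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}
6&0&-4&-6\\
-8&1&-9&-7\\
10&5&8&1\\
-4&1&4&6
\end{pmatrix}.
\]
Both are invertible modulo $23$. So three consecutive components of $\fa$ vanish, and hence $\fa_n=0$ for all $n\ge32$. The lists in Table 1 contain $92$ elements, and together with $y$ they span $\fa$.

Now consider $\fb$ in weight $24$. The equations $Pe_1^{17}=Pe_2^{17}=Qe_1^{15}=0$ have the independent coefficient vectors
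\[
(9,-7,-7),\qquad(-6,11,4),\qquad(2,1,-2)
\]
with respect to $Y_1,X_1,X_2$. In weight $25$ we then have $Pe_1^{18}=8X_1$, and in weight $26$ we have $Pe_1^{19}=-4X_1$. So $\fb_n=0$ for all $n\ge24$. The lists in Table 2 contain $33$ elements, and together with $y$ they span $\fb$.
\end{proof}

\subsection{A small pair of lengths three and seven}
Any Lie algebra $\fg(s)$ has a finite descending filtration by weight. The associated graded algebra has the same dimension and is generated by $x$ and $y$. The lowest weight component of any element of the ideal $(s_1,s_2)$ vanishes in it.

\begin{proposition}\label{prop:small}
Let $s_2=x_6-f-\tau f'$. Then the pair $(s_1,s_2)$ is small over $\FF_{23}(\tau)$.
\end{proposition}

\begin{proof}
Let $I$ be the ideal generated by $s_1$ and $s_2$ in the free Lie algebra. By \eqref{eq:theta},
\[
\Theta f+\tau\Theta f'=Y^9s_1-\Theta s_2\in I.
\]
The two terms on the left have weights $18$ and $20$.

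By Lemma~\ref{lem:syzygy} we may write $Y^2\Theta f=Rs_1+Sx_6$. Here $R$ and $S$ are polynomials in $X,Y$ over $\FF_{23}$, homogeneous of weights $13$ and $11$. Then
\[
Y^2(\Theta f+\tau\Theta f')-Rs_1-Ss_2=(Sf+\tau Y^2\Theta f')+\tau Sf'\in I.
\]
The two terms on the right have weights $22$ and $24$. So the graded algebra associated with $\fg(s_1,s_2)$ is a quotient of
\[
\langle x,y\mid s_1,\ x_6,\ \Theta f,\ Y^2\Theta f'+uSf\rangle,\qquad u=\tau^{-1}.
\]

This presentation makes sense over $\FF_{23}[u]$, where each graded component is a finitely generated module. The rank of such a module is at most the dimension of its fibre at $u=0$. The fibre of the whole algebra at $u=0$ is $\fa$. Proposition~\ref{prop:graded} now gives $\dim\fg(s_1,s_2)\le93$.
\end{proof}

\section{Class field towers}\label{sec:towers}

\subsection{Class groups of unramified extensions}
Let $N$ be the closed normal subgroup of $F$ generated by $x$. It is topologically generated by the $x_k$. We have $N/\Phi(N)\cong\FF_p[[T]]$, where $1+T$ is conjugation by $y$ and $x_k$ corresponds to $T^k$.

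For a power $q$ of $p$, the subgroup $E=\langle y^q\rangle N$ is free on $y^q$ and the elements $y^ixy^{-i}$ with $0\le i<q$. Hence, as $\FF_p[[T]]$-modules,
\begin{equation}\label{eq:E}
E/\Phi(E)\cong\FF_p\oplus\FF_p[T]/(T^q).
\end{equation}

\begin{theorem}\label{thm:eight}
Let $p$ be an odd prime, $K$ an imaginary quadratic field, and $L/K$ an unramified cyclic $p$-extension. Suppose that $\Cl(L)$ has $p$-rank at least $8$, and at least $9$ if $[L:K]=11$. Then the $p$-class field tower of $K$ is infinite.
\end{theorem}

\begin{proof}
Let $H\subseteq G_K$ correspond to $L$ and put $q=[L:K]$. Then $d(H)$ is the $p$-rank of $\Cl(L)$. The case $d\le1$ cannot occur and the case $d\ge3$ is known, so let $G_K=G(r_1,r_2)$.

The preimage of $H$ in $F$ has cyclic quotient, which we may assume is generated by $y$. Replace $x$ by $y^{c/2}xy^{c/2}$ for a suitable $c$, so that this preimage becomes $E$. Then $H$ has a presentation with $q+1$ generators and $2q$ relations. Its minimal number of relations is therefore at most $d(H)+q-1$.

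If $q\le11$, our hypothesis gives $d(H)+q-1\le d(H)^2/4$. A nontrivial finite $p$-group $H$ needs more than $d(H)^2/4$ relations \cite{Ershov}, so $H$ is infinite.

Now let $q\ge13$. Write $r_i=y^{m_i}n_i$ with $q\mid m_i$ and $n_i\in N$. Let $h_i\in\FF_p[[T]]$ be the class of $n_i$. Suppose that $h_i$ vanishes to order exactly $k\le6$. Then $r_i$ generates a submodule of \eqref{eq:E} of dimension at least $q-k$, so $d(H)\le k+1\le7$. This is excluded, and so $T^7$ divides $h_1$ and $h_2$. Thus each $n_i$ lies in the closed subgroup generated by $\Phi(N)$ and the $x_k$ with $k\ge7$.

Use the weights $(a,b)=(5,1)$, so that $w(x_k)\ge k+5$. The following elements have weight at least $12$:
\begin{itemize}
\item the powers of $y^q$, and the $x_k$ with $k\ge7$;
\item the $p$th powers of elements of $N$;
\item the commutators $[x_i,x_j]$ with $i+j\ge2$.
\end{itemize}
So, modulo elements of weight at least $12$, both $r_1$ and $r_2$ are powers of $[x_0,x_1]$, which has weight $11$.

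After possibly exchanging the relations, and replacing $r_2$ by a suitable $r_1^{c/2}r_2r_1^{c/2}$, we have $w(r_1)\ge11$ and $w(r_2)\ge12$. Lemma~\ref{lem:parity} gives $w(r_2)\ge13$. Since
\[
1-t-t^5+t^{11}+t^{13}<-0.007\qquad\text{at }t=5/6,
\]
Theorem~\ref{thm:GS} shows that $G_K$ is infinite.
\end{proof}

Combining this with \cite{AC}, we see that if $p\ne11$, $d=2$ and the tower is finite, then at least $p$ of the $p+1$ unramified cyclic extensions of degree $p$ have rank at most $3$, and all have rank at most $7$.

\begin{theorem}\label{thm:seven}
For every sufficiently large $p$ there is a finite Schur $\sigma$-group on two generators having a subgroup $H$ of index $p$ with $d(H)=7$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:graded}, the pair $s=([x_0,x_1],\,x_6-[x_1,x_2])$ is small over $\FF_{23}$. By Lemma~\ref{lem:generic} with $V=\ZZ s$, it is small over $\FF_p$ for all large $p$.

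In $F$, put $g_1=[x_0,x_1]$, $g_2=x_6[x_1,x_2]^{-1}$ and $r_i=g_i\sigma(g_i)^{-1}$. The $r_i$ are odd. For the weights $(3,1)$, the lowest components of $\log r_1$ and $\log r_2$ are twice the entries of $s$. So the graded algebra associated with $\fg(\log r_1,\log r_2)$ is a quotient of $\fg(s)$, and $(\log r_1,\log r_2)$ is small.

Both $r_i$ lie in $N$. Their classes in $\FF_p[[T]]$ are $0$ and $2T^6+\cdots$. By \eqref{eq:E} with $q=p$, the image $H$ of $E$ in $G(r_1,r_2)$ satisfies $d(H)=(p+1)-(p-6)=7$.

Smallness and the equality $d(H)=7$ depend only on the $r_i$ modulo the open normal subgroup $F_{95}\cap\Phi(E)$. So they hold on a set of odd pairs of positive measure. By Lemma~\ref{lem:finite}, almost every pair in this set defines a finite group.
\end{proof}

\subsection{The Zassenhaus type $(3,7)$}
Let $p>3$. Every element of $F_3/F_4$ has the form $[g,[y,x]]$. So, given $r_1\in F_3^-$, we can choose the odd generators such that
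\begin{equation}\label{eq:normal}
r_1\equiv[x_0,x_1]^c\pmod{F_4}\qquad\text{for some }c.
\end{equation}
A Schur $\sigma$-group of type $(3,7)$ thus has a presentation satisfying \eqref{eq:normal} with $r_2\in F_7^-$.

\begin{theorem}\label{thm:coefficient}
Let $p\ge11$. Suppose that $r_1\in F_3^-$ satisfies \eqref{eq:normal}, that $r_2\in F_7^-$, and that the monomial $\xi\eta^6$ does not occur in $r_2$. Then $G(r_1,r_2)$ is infinite. In particular, if $G_K$ has such a presentation, then the $p$-class field tower of $K$ is infinite.
\end{theorem}

\begin{proof}
Use the weights $(3,1)$. The exponent sum of $y$ in each $r_i$ is divisible by $p$, so no monomial $\eta^j$ with $0<j<11$ occurs. The monomials of length $3$ in $r_1$ have weight $7$. Longer monomials containing $\xi$ have weight at least $6$. Hence $w(r_1)\ge6$.

The component of length $7$ of $r_2$ is a Lie polynomial. Its part linear in $\xi$ is a multiple of $(\ad\eta)^6\xi$, and so vanishes by hypothesis. Hence $w(r_2)\ge10$.

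Lemma~\ref{lem:parity} gives $w(r_1)\ge7$ and $w(r_2)\ge11$. Since
\[
1-t-t^3+t^7+t^{11}<-0.016\qquad\text{at }t=4/5,
\]
Theorem~\ref{thm:GS} applies.
\end{proof}

\begin{theorem}\label{thm:37}
There is a constant $C$ such that, for all sufficiently large $p$ and random $(r_1,r_2)\in F_3^-\times F_7^-$,
\[
\frac1p\le\operatorname{Prob}\bigl(G(r_1,r_2)\text{ is infinite}\bigr)\le\frac Cp.
\]
In particular, finite Schur $\sigma$-groups of Zassenhaus type $(3,7)$ exist for all sufficiently large $p$.
\end{theorem}

\begin{proof}
Fix $r_1$ and choose generators as in \eqref{eq:normal}. The coefficient of $\xi\eta^6$ in $r_2$ is uniformly distributed in $\FF_p$. So Theorem~\ref{thm:coefficient} gives the lower bound.

The pair in Proposition~\ref{prop:small} lies in $V\otimes\FF_{23}(\tau)$ for $V=\ff_3^-\times\ff_7^-$. By Lemma~\ref{lem:generic}, the pair $(\log r_1,\log r_2)$ is small with probability at least $1-C/p$. Lemma~\ref{lem:finite} then gives the upper bound.

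Finally, $G(r_1,r_2)$ has Zassenhaus type $(i,j)$ with $i\ge3$ and $j\ge7$. If it is finite, then \eqref{eq:list} forces $(i,j)=(3,7)$.
\end{proof}

\begin{theorem}\label{thm:all}
There is a constant $C'$ such that, for all sufficiently large $p$ and random $(r_1,r_2)\in F_3^-\times F_3^-$,
\[
p^{-4}\le\operatorname{Prob}\bigl(G(r_1,r_2)\text{ is infinite}\bigr)\le C'p^{-3}.
\]
\end{theorem}

\begin{proof}
The classes of $r_1$ and $r_2$ in $F_3/F_4$ form a uniformly distributed $2\times2$ matrix $M$ over $\FF_p$. With probability $p^{-4}$ we have $M=0$, and then the group is infinite by \eqref{eq:list}. If $M$ is invertible, then $\fg(\log r_1,\log r_2)$ has dimension $3$, so the pair is small.

The matrix $M$ has rank one with probability at most $2/p$. Fix such a matrix. By the measure-preserving changes of Section~\ref{sec:schur}, and possibly an exchange of the relations, we may assume that \eqref{eq:normal} holds with $c\ne0$ and that $r_2$ is a random element of $F_5^-$.

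Suppose that $x_4$ occurs in $\log r_2$. For the weights $(3,2)$, the lowest components of $\log r_1$ and $\log r_2$ are then nonzero multiples of $(\ad x)^2y$ and $(\ad y)^4x$. These are the Serre relations of type $G_2$. They define a Lie algebra of dimension $6$ over $\QQ$, and hence over $\FF_p$ for large $p$. So the pair is again small.

The coefficient of $x_4$ vanishes with probability $1/p$. Let $W\subset\ff_5^-$ be the submodule on which it vanishes, and put
\[
V=\bigl(\ZZ[x_0,x_1]+\ff_5^-\bigr)\times W.
\]
The pair in Proposition~\ref{prop:small} lies in $V\otimes\FF_{23}(\tau)$. Scaling a relation does not affect smallness. So, by Lemma~\ref{lem:generic}, in this last case the pair fails to be small with conditional probability at most $C/(p-1)$, for some constant $C$.

By Lemma~\ref{lem:finite}, the group is therefore infinite with probability at most
\[
\frac1{p^4}+\frac2p\cdot\frac1p\cdot\frac C{p-1}.\qedhere
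\]
\end{proof}

\appendix
\section{Tables}\label{app}

The notation is that of the proof of Proposition~\ref{prop:graded}, and all entries lie in $\FF_{23}$. In row $n$ we have $Y_i=Ye_i^{n-1}$ and $X_i=Xe_i^{n-3}$. The middle column is the list $e_1^n,e_2^n,\dots$, in order. The last column expresses each remaining $Y_i$ and $X_i$ in terms of that list. For instance, row $14$ of Table 1 says that
\[
e_1^{14}=Ye_2^{13},\qquad e_2^{14}=Xe_1^{11},\qquad Ye_1^{13}=0,\qquad Xe_2^{11}=-2e_1^{14}+4e_2^{14}.
\]
The tables were computed without computer algebra. Each row can be checked from the preceding rows by solving a linear system with at most twelve unknowns.

\medskip
{\small
\begin{longtable}{r|l|>{\raggedright\arraybackslash}p{0.62\textwidth}}
\multicolumn{3}{c}{\textsc{Table 1.} The algebra $\fa$.}\\[3pt]
$n$&list&formulas\\\hline
\endfirsthead
$n$&list&formulas\\\hline
\endhead
3&$x$&\\
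4, 5&$Y_1$&\\
6&$Y_1$&$X_1=0$\\
7, 8&$Y_1$&$X_1=(1)$\\
9&$X_1$&$Y_1=0$\\
10&$Y_1$&$X_1=(2)$\\
11&$Y_1,X_1$&\\
12&$Y_1$&$Y_2=(-6)$, $X_1=(-3)$\\
13&$Y_1,X_1$&\\
14&$Y_2,X_1$&$Y_1=0$, $X_2=(-2,4)$\\
15&$Y_1,Y_2$&$X_1=(4,-8)$\\
16&$Y_1,Y_2,X_1$&$X_2=(9,7,-7)$\\
17&$Y_1,Y_2,Y_3,X_1$&$X_2=(-11,-1,11,2)$\\
18&$Y_2,Y_4$&$Y_1=(5,0)$, $Y_3=(-6,0)$, $X_1=(-7,-8)$, $X_2=(2,-3)$\\
19&$Y_1,Y_2,X_1,X_2$&$X_3=(8,8,8,7)$\\\hline
20&$Y_1,\dots,Y_4,X_1$&$X_2=(6,6,-2,-10,4)$, $X_3=(1,4,4,-8,0)$, $X_4=(5,-2,-10,-9,4)$\\\hline
21&$Y_2,\dots,Y_5,X_2$&$Y_1=0$, $X_1=(4,-2,7,0,-5)$\\\hline
22&$Y_1,Y_4,Y_5,X_2$&$Y_2=(-4,-9,0,0)$, $Y_3=(-4,8,0,0)$, $X_1=(-4,-9,-7,0)$, $X_3=(4,11,6,7)$, $X_4=(10,-5,-5,-6)$\\\hline
23&$Y_1,\dots,Y_4,X_2,X_3$&$X_1=(2,-6,10,0,0,0)$, $X_4=(-8,-3,11,1,-11,-11)$, $X_5=(-1,1,0,-7,0,2)$\\\hline
24&$Y_1,Y_4,Y_5,Y_6,X_1$&$Y_2=(7,0,0,0,0)$, $Y_3=(6,0,0,0,0)$, $X_2=(4,0,-5,-11,10)$, $X_3=(11,-5,4,-10,8)$, $X_4=(-6,2,5,-6,9)$, $X_5=(1,-1,-2,2,-1)$\\\hline
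25&$Y_2,\dots,Y_5,X_1,X_2$&$Y_1=0$, $X_3=(10,7,4,8,6,-9)$, $X_4=(2,10,6,-2,11,5)$\\\hline
26&$Y_1,\dots,Y_6,X_2$&$X_1=(8,-3,0,8,6,0,0)$, $X_3=(-10,10,5,-1,9,-8,11)$, $X_4=(9,7,8,4,-5,5,-3)$, $X_5=(7,11,10,-4,0,5,-6)$, $X_6=(-2,8,-8,0,0,-8,6)$\\\hline
27&$Y_1,\dots,Y_6$&$Y_7=(3,1,-8,0,4,-1)$, $X_1=(8,-10,0,-1,-2,0)$, $X_2=(-2,6,1,1,-8,2)$, $X_3=(5,11,1,10,9,-10)$, $X_4=(8,-7,-1,-9,-9,-5)$, $X_5=(-1,-9,-10,-8,-7,-8)$\\\hline
28&$Y_1,Y_2,Y_5,X_4$&$Y_3=(3,3,-5,0)$, $Y_4=(-9,-3,11,0)$, $Y_6=(-11,-10,-1,0)$, $X_1=(6,-10,-10,-5)$, $X_2=(7,9,-5,-7)$, $X_3=(0,2,-10,-6)$, $X_5=(10,3,-11,2)$, $X_6=(-1,4,-3,0)$\\\hline
29&$Y_4,X_1,X_2,X_4,X_6$&$Y_1=Y_2=Y_3=0$, $X_3=(-7,-8,-4,4,3)$, $X_5=(11,-2,-5,-2,0)$, $X_7=(0,0,0,0,2)$\\\hline
30&$Y_1,\dots,Y_5$&$X_1=(-11,-8,10,-4,-8)$, $X_2=(5,10,0,8,-10)$, $X_3=(-7,-7,-9,5,8)$, $X_4=(6,-5,10,-7,6)$, $X_5=(-1,-4,11,0,10)$, $X_6=(-8,-9,1,-10,-2)$\\\hline
31&$Y_1,\dots,Y_4$&$Y_5=(0,5,4,-5)$, $X_1=(-5,-4,6,9)$, $X_2=(-9,1,7,8)$, $X_3=(2,-1,6,9)$, $X_4=(4,2,4,-6)$\\\hline
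\end{longtable}

\begin{longtable}{r|l|l}
\multicolumn{3}{c}{\textsc{Table 2.} The algebra $\fb$.}\\[3pt]
$n$&list&formulas\\\hline
\endfirsthead
$n$&list&formulas\\\hline
\endhead
3&$x$&\\
4, 5&$Y_1$&\\
6, 7, 8&$Y_1$&$X_1=0$\\
9&$Y_1$&$X_1=(-1)$\\
10&$Y_1$&$X_1=(-2)$\\
11&$Y_1,X_1$&\\
12&$Y_1$&$Y_2=(6)$, $X_1=0$\\
13&$Y_1,X_1$&\\
14&$Y_1,Y_2$&$X_1=(3,4)$, $X_2=(11,9)$\\
15&$Y_1,Y_2$&$X_1=(-1,-5)$\\
16&$Y_1,Y_2$&$X_1=(-6,-9)$, $X_2=0$\\
17&$Y_1,Y_2,X_1$&$X_2=(0,0,10)$\\
18&$Y_1,Y_3$&$Y_2=(11,-8)$, $X_1=(0,-3)$, $X_2=(0,-11)$\\
19&$Y_1,Y_2,X_1$&$X_2=(0,11,4)$\\
20&$Y_1,Y_2$&$Y_3=(1,9)$, $X_1=(3,8)$, $X_2=(8,2)$, $X_3=0$\\
21&$Y_1,Y_2$&$X_1=(-10,0)$, $X_2=0$\\
22&$Y_1$&$Y_2=(3)$, $X_1=(-5)$, $X_2=X_3=0$\\
23&$Y_1$&$X_1=(-6)$, $X_2=(4)$\\\hline
\end{longtable}
}

\end{document}
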